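\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\BB}{\mathbf B}
\newcommand{\Gh}{\hat\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Decidability of modules]{Decidability of modules over commutative rings and integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the modules over a finitely generated commutative ring have a decidable theory if and only if the ring maps neither onto an artinian triad nor onto a Drozd ring. We also prove that for a finite group $G$, the theory of $\ZZ G$-modules is decidable if and only if $|G|$ is squarefree. In particular, abelian groups with an involution have a decidable theory.

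Both results come from an elimination relative to auxiliary sorts, which are successive quotients of chains of definable subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

The theory of abelian groups is decidable \cite{Szm}, while that of abelian groups with a distinguished subgroup is not \cite{Bau}. For which rings is the theory of all modules decidable? Two classical cases of this question have had only partial answers. For the group ring $\ZZ G$ of a cyclic group of squarefree order, Toffalori \cite{Tof1,Tof2} obtained decidability for the so-called separated modules. To our knowledge, the problem for all modules has remained open even when $|G|=2$. For finite commutative rings, Puninski and Toffalori \cite{PT} proved undecidability in the wild case of the Klingler--Levy dichotomy \cite{KL}, and decidability for some classes of tame rings.

We settle the first problem for all finite groups (Corollary~\ref{cor:group}) and the second one for all finitely generated commutative rings (Corollary~\ref{cor:comm}). The decidability statements follow from one theorem about a class of rings which we call nodal (Theorem~\ref{thm:main}).

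The usual way to prove decidability is to list the indecomposable pure-injective modules. No such list is available here; in fact, $\ZZ G$ has a superdecomposable pure-injective module whenever $G\ne1$ \cite{PPT}. We work instead with chains of definable subgroups, in loose analogy with what Cluckers and Halupczok \cite{CH} do for ordered abelian groups. They introduce auxiliary sorts for canonical chains of definable subgroups, record the $\mathbb F_p$-dimensions of successive quotients, and eliminate quantifiers only relative to this information. Whatever cannot be eliminated ends up in an auxiliary structure whose model theory is already understood.

For a nodal ring, our elimination has two stages. The first stage uses the chain of powers of an ideal. It leaves a module over a hereditary order, together with finitely many vector spaces over finite fields. Each of these spaces carries \emph{two} chains of subspaces, and some successive quotients are glued to each other. Each chain induces a chain on the quotients of the other one, so the passage to successive quotients can be repeated. In the second stage, we show that after enough repetitions, a given sentence sees the gluing only along finitely many disjoint paths and cycles. Everywhere else, it sees only dimensions. What remains is a module over a hereditary algebra of finite or tame type. The main tool in this stage is Bergman's theory of coproducts of rings \cite{Ber}.

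Section~\ref{sect:results} states the results, deduces the two corollaries and discusses earlier work. Section~\ref{sect:details} establishes the properties of the auxiliary sorts. The elimination is carried out in Section~\ref{sect:proofs}, and Section~\ref{sect:ex} gives examples.

\section{The results}\label{sect:results}

\subsection{Conventions and background}

Modules are left modules. The rings whose decision problem we consider are finitely presented, and the language has a function symbol for each generator. We call a class of structures \emph{decidable} if its theory is. Decidability passes to finitely axiomatizable subclasses and to the image of a class under an interpretation. For the classes $\Mod R$, it passes to quotients and to finite products of rings.

Two remarks on recursively axiomatized classes will be used throughout. Such a class is decidable as soon as its satisfiable sentences are recursively enumerable. Moreover, if every sentence is equivalent to one of a prescribed shape, then such an equivalent can be found by searching through proofs.

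For the following, see \cite{Pre88,Pre09}. A \emph{pp-pair} $F$ is a quotient of two subgroups defined by positive primitive (pp) formulas. The \emph{invariants} $|F(M)|\in\NN\cup\{\infty\}$ are multiplicative on direct sums. A \emph{basic sentence} is a finite conjunction of conditions $|F|=c$ and $|F|\ge c$ with $c$ finite. By the Baur--Monk theorem, every sentence is equivalent to a finite disjunction of basic ones, and every formula to a boolean combination of pp formulas and sentences. This also holds for modules with additional predicates for subgroups of their powers, and all such structures are stable. By Ziegler's theorem, every module is elementarily equivalent to a direct sum of indecomposable pure-injective ones. A class of modules is \emph{definable} if it is axiomatized by conditions $|F|=1$.

By a \emph{hereditary order}, we mean a hereditary prime ring which is module-finite over its centre, the centre being a Dedekind domain which is finitely generated as a ring and is not a field. A finitely generated module over it is a direct sum of a projective module and of finite uniserial ones. The completion at a maximal ideal of the centre is Morita equivalent to a basic order, whose radical is generated on either side by one regular element. See \cite[Chapter~9]{Rei} and \cite{EG}.

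We write $B[J]$ for the set of elements of a module $B$ killed by $J$.

\subsection{Nodal rings}

\begin{defn}\label{defn:nodal}
Let $\Gamma$ be a finite product of hereditary orders and of finite commutative principal ideal rings. Let $\Sigma$ be a finite set of maximal ideals of its centre, and let $J$ be the intersection of the maximal ideals of $\Gamma$ lying over $\Sigma$. A subring $R$ with $J\subseteq R\subseteq\Gamma$ is \emph{nodal} if $R/J$ is semisimple, its centre $Z_0$ lies in the centre $Z_1$ of $\Gamma/J$, the $Z_0$-module $Z_1$ is free of rank two, and
\[
\Gamma/J=(R/J)\otimes_{Z_0}Z_1 .
\]
We allow $\Sigma=\emptyset$, in which case $R=\Gamma$.
\end{defn}

Over each field factor $k$ of $Z_0$, the ring $Z_1$ is either $k\times k$ or the quadratic extension of $k$. Let $\sigma$ be the automorphism of $\Gamma/J$ induced by the non-trivial $k$-automorphisms of these algebras. Its fixed ring is $R/J$.

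\begin{theorem}\label{thm:main}
If $R$ is nodal, then $\Mod R$ is decidable.
\end{theorem}

\subsection{Finitely generated commutative rings}

Let $(R,\mm)$ be a commutative artinian local ring, and let $\mu$ denote the minimal number of generators. Following \cite{KL}, $R$ is called
\begin{itemize}
\item an \emph{artinian triad} if $\mu(\mm)=3$ and $\mm^2=0$;
\item a \emph{Drozd ring} if $\mu(\mm)=\mu(\mm^2)=2$, $\mm^3=0$, and $x^2=0$ for some $x\in\mm\setminus\mm^2$;
\item a \emph{Klein ring} if $\mu(\mm)=2$, $\mu(\mm^2)=1$, $\mm^3=0$, and $x^2=0$ for all $x\in\mm$.
\end{itemize}
A complete reduced noetherian local ring $(\Lambda,\mm)$ is \emph{Dedekind-like} if its normalization $\Lambda'$ is a product of discrete valuation rings, $\mm$ is the radical of $\Lambda'$, and $\Lambda'/\mm$ has dimension at most two over $\Lambda/\mm$.

\begin{fact}\label{fact:KL}
\begin{enumerate}
\item \cite[Theorem~3.1]{KL} A complete noetherian commutative local ring which maps neither onto an artinian triad nor onto a Drozd ring is a Klein ring or a quotient of a complete local Dedekind-like ring.
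\item \cite{PT} If $R$ is a finite artinian triad or a finite Drozd ring, then $\Mod R$ is undecidable.
\end{enumerate}
\end{fact}

\begin{cor}\label{cor:comm}
Let $R$ be a finitely generated commutative ring. Then $\Mod R$ is decidable if and only if $R$ maps neither onto an artinian triad nor onto a Drozd ring.
\end{cor}

\begin{proof}
Artinian quotients of $R$ are finite, so the condition is necessary by Fact~\ref{fact:KL}~(2). Suppose that it holds. We may assume that $R$ has no non-trivial idempotent. Fact~\ref{fact:KL}~(1) applies to the completion of $R$ at every maximal ideal.

First let $R$ be artinian, hence finite and local. If $R$ is not a Klein ring, then it is a quotient of some $\Lambda/\mm^n$ with $\Lambda$ Dedekind-like. This ring is nodal, with $\Gamma=\Lambda'/\mm^n$, so Theorem~\ref{thm:main} applies.

A Klein ring $(R,\mm)$ has simple socle $\mm^2$ and is therefore self-injective. So every module is the direct sum of a free module and an $R/\mm^2$-module. Thus a satisfiable basic sentence holds in some $R^a\oplus M$ with $a$ finite and $\mm^2M=0$. For each $a$, the existence of such an $M$ is decidable, because $R/\mm^2$ has length three and falls under the previous case. Hence $\Mod R$ is decidable.

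Now let $R$ be non-artinian. Then none of its completions is artinian, so each is the quotient of a Dedekind-like ring $\Lambda$ by an ideal contained in a minimal prime. Such an ideal is zero, or else $\Lambda'=V_1\times V_2$ and it is a power of the maximal ideal $\mm_2$ of (say) $V_2$. Hence each completion is either Dedekind-like or a fibre product $V_1\times_k(V_2/\mm_2^n)$ over the residue field, with $n\ge2$. In particular, the nilradical of $R$ has finite length, and the second case occurs at only finitely many maximal ideals.

Let $\Gamma$ be the product of the normalization of $R_{\mathrm{red}}$ and of these finitely many rings $V_2/\mm_2^n$. Since $R$ is excellent, the normalization is finite over $R$ and commutes with completion. So each completion of $R\to\Gamma$ is one of the inclusions
\[
\Lambda\subseteq\Lambda',\qquad V_1\times_k(V_2/\mm_2^n)\subseteq V_1\times(V_2/\mm_2^n).
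\]
Thus $\Gamma/R$ has finite length, and $R$ is nodal, with $\Sigma$ the set of maximal ideals lying over the support of $\Gamma/R$.
\end{proof}

\subsection{Integral group rings}

\begin{cor}\label{cor:group}
Let $G$ be a finite group. Then $\Mod\ZZ G$ is decidable if and only if $|G|$ is squarefree.
\end{cor}

\begin{proof}
Suppose that $|G|$ is squarefree; we show that $\ZZ G$ is nodal. For each prime $p$, let $\Gamma_p\subseteq\QQ_pG$ be the left order of the radical of $\ZZ_pG$. It equals $\ZZ_pG$ if $p\nmid|G|$, so the $\Gamma_p$ are the completions of an order $\Gamma\supseteq\ZZ G$. It suffices to prove the following for each non-hereditary block of $\ZZ_pG$: the corresponding factor of $\Gamma_p$ is hereditary and has the same radical, and modulo this radical the two rings are related as in Definition~\ref{defn:nodal}. These assertions may be checked after a finite unramified extension $W$ of $\ZZ_p$, and they are preserved by passing to matrix rings.

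Let $p$ divide $|G|$, and let $N$ be the largest normal subgroup of order prime to $p$. Since $G$ is solvable, the Fitting subgroup $C_p$ of $G/N$ is self-centralizing, so $G/N\subseteq C_p\rtimes C_{p-1}$. For $W$ large, $WN$ is a product of rings $M_d(W)$ with $p\nmid d$. By Clifford theory, $WG$ is a product of matrix rings over twisted group rings of subgroups of $G/N$. Each twisting class is killed by the corresponding $d$, so it is trivial on a Sylow $p$-subgroup. The other Sylow subgroups are cyclic, so the class becomes trivial when $W$ is enlarged.

Subgroups of order prime to $p$ have hereditary group rings. The remaining ones have the form $C_p\rtimes C$ with $C\subseteq C_{p-1}$. If $k$ is the residue field of $W$, then $W[C_p\rtimes C]$ is the fibre product over $kC$ of $WC$ and the skew group ring $W[\zeta_p]*C$. The radicals of these two rings are generated by $p$ and by $1-\zeta_p$, so both rings are hereditary, with residue ring $kC$. The product of the two radicals is the radical of the fibre product, and its left order is $WC\times(W[\zeta_p]*C)$. Modulo the radical, we get the diagonal $kC\subseteq kC\times kC$, as required.

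Now suppose that $p^2$ divides $|G|$. Let $\varepsilon$ be the augmentation of $\ZZ_pG$, and choose a primitive idempotent $e$ with $\varepsilon(e)=1$. Consider the local ring $E=e\ZZ_pGe$ and its ideal $I=E\cap\ker\varepsilon$. If $z\in E$ satisfies $Iz=0$, then $z$ vanishes in every simple factor of $\QQ_pG$ except the trivial one. So $z$ is a $\ZZ_p$-multiple of $\sum_{g\in G}g$, and $\varepsilon(z)\in p^2\ZZ_p$.

We claim that $|I/I^2|>p$. Otherwise, let $x\in I$ generate $I/I^2$. Some power of $I$ lies in $pE$, so Nakayama's lemma gives $E=\ZZ_p[x]$ and $I=xE$. We have $px=x^2y$ for some $y$. Then $z=p-xy$ satisfies $Iz=0$ and $\varepsilon(z)=p$, a contradiction.

Thus $I/I^2$ maps onto $(\ZZ/p)^2$ or onto $\ZZ/p^2$. Accordingly, $E/I^2=\ZZ_p\oplus I/I^2$ maps onto the triad $\ZZ[X,Y]/(p,X,Y)^2$ or onto the Drozd ring $\ZZ[X]/(X^2,p^2X,p^3)$. So $\Mod(E/p^3E)$ is undecidable. Every $E/p^3E$-module is of the form $eM$ for a $(\ZZ/p^3)G$-module $M$, hence $\Mod\ZZ G$ is undecidable too.
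\end{proof}

\subsection{Elimination relative to the auxiliary sorts}\label{subsect:aux}

Fix a nodal ring $R$, with the notation of Definition~\ref{defn:nodal}.

\begin{defn}
A \emph{gluing datum} $\BB$ consists of a $\Gamma$-module $B$, a submodule $U\subseteq JB\cap B[J]$, and $\sigma$-semilinear involutions of $U$ and of $B/JB$, both denoted by $\sigma$. Its \emph{associated $R$-module} is
\[
\{b\in B\mid b+JB\text{ is fixed by }\sigma\}\,/\,U^\sigma .
\]
\end{defn}

Every $R$-module arises in this way (Lemma~\ref{lem:sep}), so we may work with gluing data.

Let $\Gh$ be the $J$-adic completion of $\Gamma$. Choose an idempotent of $R/J$ which has rank one in each simple factor, and lift it to an idempotent $e\in\Gh$. Then $e\Gh e$ is a basic ring Morita equivalent to $\Gh$, with residue ring $Z_1$. Its radical is generated on either side by an element $\pi$, and there is an automorphism $\nu$ of $Z_1$ with $\pi z\equiv\nu(z)\pi$ modulo $\pi^2$. Our first auxiliary sorts are the $Z_1$-modules
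\[
T_j=e(J^jB\cap B[J]),\qquad Q_j=e(J^jB/J^{j+1}B).
\]
They fit into complexes
\[\tag{$*_j$}
0\to T_{j+1}\to T_j\to Q_j\xrightarrow{\ \pi\ }Q_{j+1}\to0 .
\]
For $1\le m\le\infty$, let $\Phi^0_m(B)$ be the structure formed by the complexes $(*_j)$ with $0\le j<m$. Let $\Phi_m(\BB)$ be its expansion by the inclusion $eU\to T_0$ and by the involutions of $eU$ and $Q_0$.

\begin{theorem}\label{thm:first}
Every sentence about gluing data $\BB$ is equivalent to a boolean combination of sentences about the $\Gamma$-module $B$ and sentences about $\Phi_m(\BB)$, for some finite $m$.
\end{theorem}

The second stage concerns structures like $\Phi_m(\BB)$. Fix a finite field $K$. A \emph{pairing} on a finite set is an involution of a subset, whose elements are called \emph{paired}, together with an automorphism of $K$ for each paired element, called its \emph{twist}. We require that partners have mutually inverse twists and that fixed points have non-trivial twist.

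\begin{defn}
A \emph{diagram} $\Delta$ consists of a finite set $S$ of \emph{sides}, a pairing $s\mapsto\bar s$ on $S$, and some arrows between sides, each with a twist. At most one arrow starts and at most one arrow ends at each side.

A \emph{$\Delta$-module} $M$ consists of $K$-vector spaces $M_s$, maps $\iota_s\colon M_s\to M_{\bar s}$ for paired $s$ with $\iota_{\bar s}\iota_s=1$, and a map $d$ along each arrow, such that $d^2=0$. All maps are semilinear for the given twists. The $\Delta$-modules are the modules over a ring, and we call $\Delta$ \emph{finite} if that ring is finite.
\end{defn}

\begin{defn}
A \emph{track} $\tau$ consists of a finite set $S$ of sides with a pairing $s\mapsto\bar s$, and a finite set $I$ of \emph{steps} with a pairing $i\mapsto i^*$. The set $I$ is partitioned into non-empty totally ordered sets $I_s$, for $s\in S$.

A \emph{representation} $M$ of $\tau$ has spaces $M_s$ and maps $\iota_s$ as above. In addition, each $M_s$ has an increasing flag of subspaces $(M_{\le i})_{i\in I_s}$ ending with $M_s$. We write $M_i=M_{\le i}/M_{<i}$ for the successive quotients, where $M_{<i}=0$ for the first step. For paired $i$, there are semilinear maps $\theta_i\colon M_i\to M_{i^*}$ with $\theta_{i^*}\theta_i=1$. A morphism is a family of $K$-linear maps $f_s$ which respects the flags, $\iota$ and $\theta$.
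\end{defn}

A diagram determines a track with the same sides. The flag on $M_s$ is $\operatorname{im}d\subseteq\ker d\subseteq M_s$, where a term is omitted if its arrow is missing. For each arrow $s\to t$, we pair the last step of $s$ with the first step of $t$, and $\theta$ is the bijection $M_s/\ker d\to\operatorname{im}d$. This identifies the category of $\Delta$-modules with the category of representations of the track.

If $s$ is paired, then $M_s$ has a \emph{second flag} $(\iota_{\bar s}M_{\le j})_{j\in I_{\bar s}}$. If $s$ is not paired, we let $I_{\bar s}$ consist of one new symbol and take the trivial second flag.

\begin{defn}
The \emph{derived track} $\tau'$ has $I$ as its set of sides, with the given pairing. The steps of a side $i\in I_s$ are the pairs $(i,j)$ with $j\in I_{\bar s}$, ordered by $j$. If $s$ is paired, then $(i,j)$ is paired with $(j,i)$ and has the twist of $s$; otherwise it is not paired.

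The \emph{derived representation} $\partial M$ consists of the spaces $M_i$, with the flags induced by the second flags. Its maps $\iota$ are the maps $\theta$ of $M$, and its maps $\theta$ are induced by the maps $\iota$ of $M$.
\end{defn}

The last clause makes sense because $M_{(i,j)}$ is the subquotient of $M_s$ given by the Zassenhaus lemma, which is symmetric in the two flags. We write $\tau^{(n)}$ for the $n$-th derived track. Note that $\partial^nM$ is interpretable in $M$, uniformly in $M$.

A track is \emph{thin} if each side has at most one paired step. If $C$ is a set of paired steps with $C^*=C$, we write $\tau|_C$ for the track in which only the steps in $C$ remain paired, and $M|_C$ for the corresponding reduct of $M$.

\begin{theorem}\label{thm:second}
Let $\Delta$ be a finite diagram with track $\tau$, and let $\phi$ be a sentence about $\Delta$-modules. Then there are $n$, a set $C$ such that $\tau^{(n)}|_C$ is thin, and a sentence $\phi'$ such that for all $\Delta$-modules $M$,
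\[
M\models\phi\iff(\partial^nM)|_C\models\phi' .
\]
\end{theorem}

\subsection{Comparison to earlier work}

From \cite{CH} we take the suggestion to look at chains of definable subgroups and the dimensions of their quotients. No theorem of \cite{CH} is used.

Several algebraic ingredients are classical. Gluing data are a form of Levy's separated representations \cite{Lev}. Definition~\ref{defn:nodal} is a global variant of a class of orders studied by Drozd \cite{Dro}, and the local structure of $\ZZ G$ used above is a special case of the description of blocks with cyclic defect \cite{Rog}. The functor $\partial$ is a version of the self-reproducing reductions and functorial filtrations of Nazarova--Roiter \cite{NR} and Gelfand--Ponomarev \cite{GP}, which were designed to classify finitely generated modules. What is new here is to stop this reduction after finitely many steps and to use \cite{Ber} to control the invariants of arbitrary modules.

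On the undecidable side, nilpotent groups of non-squarefree order were treated in \cite{MPT}. Our reduction of the general case to \cite{PT} imitates the comparison of cotangent space and congruence ideal in the Wiles--Lenstra criterion. On the decidable side, Gregory has treated Pr\"ufer domains \cite{Gre2} and tubular algebras \cite{Gre1}; the latter proof also reduces in part to tame hereditary algebras. Neither class contains $\ZZ C_2$ or a non-maximal order of a number field.

\section{Details of the auxiliary sorts}\label{sect:details}

\subsection{Decidability of the auxiliary theories}

We will have to match cardinalities between different auxiliary structures. The first lemma allows these to be infinite.

\begin{lem}\label{lem:match}
Let $\mathcal K$ be a decidable definable class of modules. Given a sentence $\phi$, pp-pairs $F_1,\dots,F_r$ and $c_1,\dots,c_r\in\NN\cup\{\infty\}$, one can decide whether some $M\in\mathcal K$ satisfies $\phi$ and $|F_l(M)|=c_l$ for all $l$.
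\end{lem}

\begin{proof}
We may assume that $\phi$ is basic and that all $c_l$ are infinite. We claim that $M$ exists if and only if the following two decidable conditions hold. First, $\phi$ has a model $M_0\in\mathcal K$. Second, there is $M_1\in\mathcal K$ with $F_l(M_1)\ne0$ for all $l$, and with $F(M_1)=0$ for each condition $|F|=c$ in $\phi$.

Given $M_0$ and $M_1$, take $M=M_0\oplus M_1^{(\omega)}$. Given $M$, let $M^*$ be an $|M|^+$-saturated elementary extension and take $M_1=M^*/M$. Since $M$ is pure in $M^*$, we have $F(M_1)=F(M^*)/F(M)$ for every pp-pair $F$. This vanishes exactly when $F(M)$ is finite.
\end{proof}

The next lemma is essentially known; see \cite{EF} for Dedekind domains and the introduction of \cite{Gre1} for the results of Prest and Geisler on tame hereditary algebras. We give a proof because we need uniformity in (3).

\begin{lem}\label{lem:hered}
The class $\Mod\Lambda$ is decidable in each of the following cases:
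\begin{enumerate}
\item $\Lambda$ is a finite commutative principal ideal ring;
\item $\Lambda$ is a hereditary order;
\item $\Lambda$ is the tensor algebra of a species over a finite field $k$, without oriented cycles, whose valued graph has Dynkin or Euclidean components.
\end{enumerate}
In \textup{(3)}, the algorithm is uniform in $\Lambda$.
\end{lem}

\begin{proof}
By Ziegler's theorem, a satisfiable basic sentence holds in a finite direct sum of indecomposable pure-injective modules. It therefore suffices to enumerate a family of modules $M$ which contains all of these up to elementary equivalence, and for which $\min(|F(M)|,c)$ is computable from $M$, $F$ and $c$. We always include the finite modules. In case (1), nothing else is needed.

In the other cases, the infinite indecomposable pure-injectives are the adic, Pr\"ufer and generic modules. The Ziegler closure of an adic module consists of that module and one generic module. See \cite{Pre98,Rin98} and \cite[\S\S5.2, 8.1]{Pre09}.

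(2) Let $D$ be the centre and $Q$ its fraction field. The adic modules have the form $\hat\Lambda_\pp f$, where $\pp$ is a maximal ideal of $D$ and $f$ is an idempotent. We specify $f$ modulo $\pp$; it can be lifted effectively modulo each $\pp^n$. By linear algebra over $D$, we can compute a presentation of the finitely generated right $\Lambda$-module $X=F(\Lambda)$. Flatness gives $F(\hat\Lambda_\pp f)=\hat X_\pp f$. Its cardinality is the supremum of the non-decreasing sequence $|(X/\pp^nX)f|$. By Nakayama's lemma, this sequence is constant from its first repetition on, which gives the required computability.

The Pr\"ufer modules are the Matlis duals of the right modules $f\hat\Lambda_\pp$, so their invariants are computed in the same way from the dual pp-pairs. On the generic module, $|F|$ is $1$ if $X\otimes_DQ=0$ and $\infty$ otherwise.

(3) Dynkin components have finite type and Euclidean ones are tame \cite{DR}. We enumerate all modules $X\otimes_{k[t]}P$, where $X$ is a $\Lambda[t]$-module which is free of finite rank over $k[t]$, and where $P$ is $k[[t]]$, $k((t))$ or $k((t))/k[[t]]$. Their invariants are invariants of $P$, and hence are computable by (2).

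To see that this is enough, we use a version of Ringel's ladder construction \cite{Rin07}. Let $E$ be simple regular in a tube of rank $r$, and write $E[n]$ for the module of regular length $n$ with regular socle $E$. There is an exact sequence $0\to E[r]\to E[2r]\to E[r]\to0$. So the structure map of $E[2r]$, as a representation of the species, has the form $\left(\begin{smallmatrix}x&y\\0&x\end{smallmatrix}\right)$. Let $X=E[r]\otimes_kk[t]$, with structure map $x+ty$.

In the $t$-adic filtration of $X/t^nX$, any two consecutive factors form $E[2r]$. Thus $X/t^nX$ has a regular composition series in which no subquotient of length two splits, and so it is $E[nr]$. Passing to limits gives every adic and every Pr\"ufer module. Finally, $X\otimes k((t))$ is a direct limit of copies of an adic module and has finite endolength. It is therefore elementarily equivalent to the generic module.
\end{proof}

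\begin{lem}\label{lem:thin}
The representations of a thin track form a decidable class, and the conclusion of Lemma~\ref{lem:match} holds for it, uniformly in the track.
\end{lem}

\begin{proof}
Let $s$ be a side with steps $1<\dots<r$. Let $a$ be its paired step, or any step if there is none. The flag on $M_s$ is equivalent to the diagram
\[
M_a\twoheadleftarrow\dots\twoheadleftarrow M_{\le a}/M_{\le1}\twoheadleftarrow M_{\le a}\hookrightarrow M_{\le a+1}\hookrightarrow\dots\hookrightarrow M_s .
\]
Add an identity arrow pointing outwards at each end. Then identify the ends of these diagrams according to $\iota$ and $\theta$. An end which is paired with itself becomes a module over the skew group ring $K*C_2\cong M_2(K_0)$, where $[K:K_0]=2$.

The result is a species over the prime field without oriented cycles. Its components are cycles with simple edges, and paths whose edges are simple except possibly for a double edge at either end. All these valued graphs are Dynkin or Euclidean. The representations of the track correspond to those representations of the species in which prescribed arrows are injective or surjective. This is a finitely axiomatizable definable class, so Lemmas \ref{lem:hered} and~\ref{lem:match} apply.
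\end{proof}

\subsection{Gluing data and the sorts $T_j$ and $Q_j$}

We use Galois descent in the following form: taking fixed points is an equivalence from $\Gamma/J$-modules with a $\sigma$-semilinear involution to $R/J$-modules, with inverse $Z_1\otimes_{Z_0}-$.

\begin{lem}\label{lem:sep}
Every $R$-module is associated to a gluing datum.
\end{lem}

\begin{proof}
Write the module as $P/N$ with $P$ free, and set $\tilde P=\Gamma\otimes_RP$, so that $JP=J\tilde P$. Let $N_0$ be the largest $\Gamma$-submodule contained in $N\cap JP$; it contains $JN$. Put $B=\tilde P/N_0$. Then $B/JB=\tilde P/J\tilde P$ has a natural involution, and $P/N_0$ is the preimage in $B$ of its fixed points.

The module $N/N_0$ is killed by $J$, so it is semisimple. Write it as $U_0\oplus N_1$, where $U_0=(N/N_0)\cap JB$. By construction, $U_0$ contains no non-zero $\Gamma$-submodule. Write $Z_1=Z_0\oplus Z_0\omega$. If $u+\omega u'=0$ with $u,u'\in U_0$, then $\Gamma u'\subseteq U_0$, and so $u'=u=0$. Hence $U=\Gamma U_0$ is isomorphic to $Z_1\otimes_{Z_0}U_0$, and it has an involution with fixed set $U_0$.

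The module $N_1$ embeds into $(B/JB)^\sigma$. By descent, $\Gamma N_1$ embeds into $B/JB$ as a $\sigma$-stable submodule with fixed set $N_1$. In particular, it meets $JB$ trivially. So $B/\Gamma N_1$, with the image of $U$ and the induced involutions, is a gluing datum. Its associated module is $(P/N_0)/(N_1\oplus U_0)=P/N$.
\end{proof}

\begin{lem}\label{lem:TQ}
Let $B$ be a $\Gamma$-module.
\begin{enumerate}
\item The complexes $(*_j)$ are exact.
\item Suppose that $q\in Q_0$, $t\in T_j$, and that $\pi^jq$ is the image of $t$ in $Q_j$. Then there is $b\in eB[J^{j+1}]$ which maps to $q$ and satisfies $\pi^jb=t$.
\end{enumerate}
\end{lem}

\begin{proof}
All the groups involved commute with direct limits, so we may assume that $B$ is finitely generated. Then completion changes neither $B[J^n]$ nor $B/J^nB$. We may therefore compute in $B'=e\hat B$, where $T_j=\pi^jB'\cap\ker\pi$ and $Q_j=\pi^jB'/\pi^{j+1}B'$.

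In (1), only exactness at $Q_j$ needs an argument. If $b\in\pi^jB'$ and $\pi b=\pi^{j+2}c$, then $b-\pi^{j+1}c\in T_j$. For (2), lift $q$ to $b'$, write $t-\pi^jb'=\pi^{j+1}c$, and take $b=b'+\pi c$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $B$ be a $\Gamma$-module which is finite, or uncountable and saturated. Then every automorphism $\alpha$ of $\Phi^0_\infty(B)$ is induced by an automorphism of $B$.
\end{lem}

\begin{proof}
By Morita equivalence, $\alpha$ extends to $\Gamma$-linear automorphisms of $B[J]$ and $B/JB$, which we also call $\alpha$. In an uncountable saturated model of a countable stable theory, every elementary permutation of a $\emptyset$-interpretable set extends to an automorphism \cite[Appendix]{ChH}. The same is true in a finite structure. By the Baur--Monk theorem, it is thus enough to show that $\alpha$ preserves pp formulas, since the argument also applies to $\alpha^{-1}$.

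Suppose that a pp formula holds for a tuple from $B[J]$ and $B/JB$. Let $N\subseteq B$ be generated by representatives of the tuple and by witnesses for the quantifiers. It suffices to find a homomorphism $g\colon N\to B$ such that
\[
g(x)=\alpha(x)\ \text{ for }x\in N[J],\qquad g(x)+JB=\alpha(x+JB)\ \text{ for }x\in N .
\]
We may construct $g$ on each direct summand $N'$ of $N$ separately. If $N'$ is projective over a hereditary order, then $N'[J]=0$ and $g$ exists by projectivity. If $N'$ is finite and supported outside $\Sigma$, take $g=0$.

In the remaining case, $N'\cong\Gh f/J^{j+1}\Gh f$ is uniserial of length $j+1$, where $f$ is a primitive idempotent of $e\Gh e$. Let $u=fu$ be its generator. Then $t=\pi^ju\in T_j$ generates $N'[J]$. If $q\in Q_0$ is the class of $u$, then $(q,t)$ satisfies the hypothesis of Lemma~\ref{lem:TQ}~(2), and hence so does $(\alpha q,\alpha t)$. Let $b$ be the element provided for the latter pair. Since $fq=q$ and $\nu^j(f)t=t$, the element $fb$ still maps to $\alpha q$ and satisfies $\pi^jfb=\alpha t$. Set $g(u)=fb$.
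\end{proof}

\subsection{Derived and split representations}

A \emph{split representation} $V$ of a track $\tau$ consists of spaces $V_i$ for $i\in I$, maps $\theta_i\colon V_i\to V_{i^*}$, and maps $\iota_s\colon V_s\to V_{\bar s}$, where $V_s=\bigoplus_{i\in I_s}V_i$. The maps satisfy the same conditions as before, and morphisms must respect the direct sums. Taking partial sums as flags gives a representation $V^\flat$. Every representation is isomorphic to some $V^\flat$, by a choice of sections $M_i\to M_{\le i}$.

A split representation $W$ of $\tau'$ yields a split representation $\int W$ of $\tau$. Its spaces are $W_i=\bigoplus_jW_{(i,j)}$, its maps $\theta_i$ are the maps $\iota_i$ of $W$, and its maps $\iota_s$ are the direct sums of the maps $\theta_{(i,j)}$ of $W$. The two flags of $(\int W)^\flat$ are the partial sums over $i$ and over $j$. So there is a natural isomorphism
\begin{equation}\label{eq:int}
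\textstyle\partial\big((\int W)^\flat\big)\cong W^\flat .
\end{equation}

\begin{lem}\label{lem:derive}
\begin{enumerate}
\item The functor $\partial$ is full and essentially surjective, and $\partial N\cong\partial M$ implies $N\cong M$.
\item Let $N$ be finite. As an additive functor of $W$, the kernel of $\Hom(N,(\int W)^\flat)\to\Hom(\partial N,W^\flat)$ is a direct summand of a finite sum of functors $W\mapsto W_{(i,j)}$.
\item Let $N$ be finite. For large $n$, each side of $\tau^{(n)}$ has at most one step $i$ with $(\partial^nN)_i\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first define an averaging operator. Write $\gamma_s$ for the twist of a paired side $s$. Choose $c_s\in K$ with $c_s+\gamma_{\bar s}(c_{\bar s})=1$. If $s\ne\bar s$, we can take $1$ and $0$; if $s=\bar s$, we use surjectivity of the trace. For a family of linear maps $f_s\colon N_s\to M_s$, set
\[
\operatorname{Av}(f)_s=c_sf_s+\iota_{\bar s}\circ(c_{\bar s}f_{\bar s})\circ\iota_s
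=c_sf_s+(1-c_s)\,\iota_{\bar s}f_{\bar s}\iota_s ,
\]
and $\operatorname{Av}(f)_s=f_s$ if $s$ is not paired. This is a projection onto the families which commute with $\iota$, and it is natural in $M$.

A vector space of any dimension with two finite flags is a direct sum of subspaces indexed by $(i,j)$, such that the flags are the partial sums over $i$ and over $j$. Choose such decompositions $N_s=\bigoplus N_{ij}$ and $M_s=\bigoplus M_{ij}$.

(1) Essential surjectivity follows from \eqref{eq:int}. Let $g\colon\partial N\to\partial M$ be a morphism, and let $s$ be paired. The maps $g_i$ with $i\in I_s$ act on the quotients of the first flag. They give maps $N_{ij}\to\bigoplus_{j'\le j}M_{ij'}$. The maps $g_j$ with $j\in I_{\bar s}$, conjugated by $\iota$, act on the quotients of the second flag. They give maps $N_{ij}\to\bigoplus_{i'\le i}M_{i'j}$. Since $g$ is a morphism, the two components in $M_{ij}$ agree. Adding the two maps and subtracting the common component gives a map $f_s$ which respects both flags and induces the prescribed maps on their quotients.

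The map $\iota_{\bar s}f_{\bar s}\iota_s$ has the same properties, and hence so does $\operatorname{Av}(f)_s$. For unpaired $s$, let $f_s$ be any flag-preserving lift of the $g_i$. Then $\operatorname{Av}(f)$ is a morphism lifting $g$. If $g$ is invertible, then the lift is bijective on all successive quotients, so it is an isomorphism.

(2) Consider the families $f$ such that each $f_s$ induces zero on the quotients of the first flag and, if $s$ is paired, also on those of the second flag. They form a group which is stable under $\operatorname{Av}$, and the kernel in question is its image under $\operatorname{Av}$. For paired $s$, the condition says that $f_s(N_{ij})\subseteq\bigoplus_{i'<i,\,j'<j}W_{(i',j')}$; for unpaired $s$, omit the restriction on $j'$. Choosing bases of the $N_{ij}$ identifies this group with a finite sum of spaces $W_{(i',j')}$, naturally in $W$.

(3) The functor $\partial$ preserves $\sum_s\dim N_s$. The non-zero sides of $\partial N$ are the non-zero steps of $N$. So the number of non-zero sides of $\partial^nN$ is non-decreasing and bounded. Once it is constant, the assertion holds.
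\end{proof}

\section{The main proofs}\label{sect:proofs}

\subsection{Cokernels over a coproduct of rings}

Let $H_0$ be a finite product of fields, let $H_1$ and $H_2$ be rings containing $H_0$, and let $L$ be their coproduct over $H_0$. An $L$-module is \emph{standard} if it has the form $\bigoplus_{\mu=0}^2L\otimes_{H_\mu}X_\mu$. A map between such modules is \emph{induced} if it has the form $\bigoplus_\mu L\otimes u_\mu$, with $u_\mu$ a map of $H_\mu$-modules.

\begin{fact}[{\cite[\S2]{Ber}}]\label{fact:Ber}
\begin{enumerate}
\item The ring $L$ is flat over each $H_\mu$, on either side.
\item Every submodule of a standard module is isomorphic to a standard module. In particular, this holds for projective modules.
\item If $u\colon Y\to Y'$ is a surjection of finitely generated standard modules, then there is an isomorphism $v$ from a standard module to $Y$ such that $uv$ is induced.
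\end{enumerate}
\end{fact}

\begin{prop}\label{prop:coker}
Let $Y_0\to Y_1\to Y_2\to0$ be an exact sequence of finitely generated standard modules. For an $L$-module $V$, the cardinality of the cokernel of $\Hom(Y_1,V)\to\Hom(Y_0,V)$ depends only on the isomorphism types of $V$ as an $H_1$-module and as an $H_2$-module.
\end{prop}

\begin{proof}
For an induced map $u$, the cokernel of $\Hom(u,V)$ is the direct sum of the cokernels of the maps $\Hom_{H_\mu}(u_\mu,V)$. So it depends only on the two restrictions of $V$.

Let $Y$ be the kernel of $Y_1\to Y_2$. By Fact~\ref{fact:Ber}~(3), we may assume that $Y_1\to Y_2$ is induced. By flatness, $Y$ is then standard and $Y\to Y_1$ is induced. Being the image of $Y_0$, the module $Y$ is finitely generated. Applying Fact~\ref{fact:Ber}~(3) again, we may assume that $Y_0\to Y$ is induced as well. In
\[
\Hom(Y_1,V)\to\Hom(Y,V)\to\Hom(Y_0,V),
\]
the second map is injective. Hence the cokernel of the composite is an extension of the two cokernels.
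\end{proof}

\subsection{Removing the gluing maps}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We may assume that $\phi$ is a disjunction of basic sentences. Since $\Delta$ is finite, each pp-pair $F$ in $\phi$ has a presentation
\[
\Hom(N_1,-)\to\Hom(N_0,-)\to F\to0
\]
coming from a map $N_0\to N_1$ of finite $\Delta$-modules \cite[\S10.2]{Pre09}. Let $N_2$ be the cokernel of this map. Apply Lemma~\ref{lem:derive}~(3) to the direct sum of all the modules $N_0,N_1,N_2$, for all $F$ in $\phi$. This gives $n$. Let $C$ be the set of paired steps at which the $n$-th derivative of that sum is non-zero. Then $C^*=C$, and $\tau^{(n)}|_C$ is thin.

\medskip
\textbf{Part 1: the coproduct}

Let $I$ now denote the set of steps of $\tau^{(n)}$, and put $H_0=K^I$. The split representations of $\tau^{(n)}$ are the modules over a ring $L$, generated over $H_0$ by symbols $\iota_s$ and $\theta_i$. The relations specify the source, target, twist and inverse of each symbol.

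Let $H_1$ be the $H_0$-ring presented by the $\iota_s$ and the $\theta_i$ with $i\in C$, with their relations. Let $H_2$ be the one presented by the other $\theta_i$. No relation involves both sets of symbols, so $L$ is the coproduct of $H_1$ and $H_2$. Both rings contain $H_0$, because there is a split representation with all $V_i$ of countably infinite dimension. An $H_2$-module is determined up to isomorphism by the dimensions of the $V_i$; at fixed points of the pairing, this is Galois descent.

For an $L$-module $V$, let $\mathsf M(V)$ be the $\Delta$-module $(\int^nV)^\flat$. By \eqref{eq:int} and Lemma~\ref{lem:derive}~(1),
\begin{equation}\label{eq:recover}
M\cong\mathsf M(V)\quad\text{whenever}\quad\partial^nM\cong V^\flat .
\end{equation}

\medskip
\textbf{Part 2: representing the functors}

Let $N$ be one of the modules $N_0,N_1,N_2$. We claim that the functor $V\mapsto\Hom(N,\mathsf M(V))$ is represented by a finitely generated standard $L$-module. We prove this for all the functors
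\[
\textstyle h_l(V)=\Hom\big(\partial^lN,(\int^{n-l}V)^\flat\big),\qquad 0\le l\le n,
\]
by descending induction on $l$.

An element of $h_n(V)$ is given by the images of finitely many basis vectors, which we choose adapted to the flags. These images satisfy finitely many linear equations, expressing compatibility with the flags, with $\iota$ and with $\theta$. For paired $i\notin C$ there is no equation involving $\theta_i$, since $(\partial^nN)_i=0$. So all coefficients lie in $H_1$, and $h_n$ is represented by $L\otimes_{H_1}X$ for a finitely presented $H_1$-module $X$.

For $l<n$, Lemma~\ref{lem:derive} gives a surjection of functors $h_l\to h_{l+1}$. It splits by the Yoneda lemma, since $h_{l+1}$ is representable. Every space of $\int^{n-l-1}V$ is a finite direct sum of spaces $V_i$. So by Lemma~\ref{lem:derive}~(2), the kernel is represented by a finitely generated projective $L$-module. This module is standard by Fact~\ref{fact:Ber}~(2), which proves the claim.

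Let $Y_0,Y_1,Y_2$ be the modules obtained from $N_0,N_1,N_2$. By left exactness of $\Hom$ and the Yoneda lemma, we get an exact sequence $Y_0\to Y_1\to Y_2\to0$. Moreover, $F(\mathsf M(V))$ is the cokernel of $\Hom(Y_1,V)\to\Hom(Y_0,V)$. By Proposition~\ref{prop:coker} and the remark on $H_2$ in Part~1, $|F(\mathsf M(V))|$ depends only on the $H_1$-module $V$.

\medskip
\textbf{Part 3: back to sentences}

Suppose that $(\partial^nM)|_C\cong(\partial^nM')|_C$. Split the flags of $\partial^nM$, and transport the splitting to $\partial^nM'$ along this isomorphism. We obtain $L$-modules $V$ and $V'$ which are isomorphic over $H_1$. By \eqref{eq:recover} and Part~2, $\phi$ has the same truth value in $M$ and $M'$.

If the two reducts are only elementarily equivalent, then they have isomorphic ultrapowers by the Keisler--Shelah theorem. Interpretations commute with ultrapowers, so the conclusion is the same. By compactness, $\phi$ is equivalent to a sentence about $(\partial^nM)|_C$.
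\end{proof}

\begin{prop}\label{prop:diagram}
The modules over a finite diagram form a decidable class, uniformly in the diagram.
\end{prop}

\begin{proof}
Given $\phi$, search for $n$, $C$ and $\phi'$ as in Theorem~\ref{thm:second}. Then $\phi$ is satisfiable if and only if some representation $X$ of $\tau^{(n)}|_C$ satisfies $\phi'$ and has $|X_i|=|X_{i^*}|$ in $\NN\cup\{\infty\}$ for all paired steps $i$ of $\tau^{(n)}$. Indeed, such an $X$ may be taken countable, and then the missing maps $\theta_i$ can be chosen. The resulting representation is isomorphic to some $\partial^nM$ by Lemma~\ref{lem:derive}~(1).

For each choice of the cardinalities $|X_i|$, the existence of $X$ is decidable by Lemma~\ref{lem:thin}. So the satisfiable sentences are recursively enumerable.
\end{proof}

\subsection{From diagrams to nodal rings}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By compactness, it suffices to show that $\BB\equiv\BB'$ whenever $B\equiv B'$ and $\Phi_\infty(\BB)\equiv\Phi_\infty(\BB')$. By stability, we may assume that both data are finite, or that both are saturated of cardinality $2^{\aleph_0}$. Uniqueness of saturated models then allows us to assume $B=B'$, and it gives an isomorphism $\Phi_\infty(\BB)\to\Phi_\infty(\BB')$.

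This isomorphism restricts to an automorphism of $\Phi^0_\infty(B)$, which lifts to an automorphism of $B$ by Lemma~\ref{lem:lift}. The lift maps $eU$ to $eU'$ and respects the involutions on $eU$ and $Q_0$. These two groups generate $U$ and $B/JB$ over $\Gamma$, so the lift is an isomorphism $\BB\to\BB'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sep}, it is enough to show that the class of gluing data is decidable. This class is recursively axiomatized.

For finite $m\ge1$, let $\mathcal K_m$ be the class of structures $\Psi$ consisting of:
\begin{itemize}
\item $Z_1$-modules $T_j,Q_j$ for $j\le m$, with exact sequences $(*_j)$ for $j<m$, in which $\pi$ is $\nu$-semilinear and the other maps are linear;
\item a $Z_1$-module $U_1$ with a linear injection into $T_0$, whose image lies in that of $T_1$;
\item $\sigma$-semilinear involutions of $U_1$ and of $Q_0$.
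\end{itemize}
By Lemma~\ref{lem:TQ}~(1), it contains every $\Phi_m(\BB)$.

We claim that $\mathcal K_m$ is decidable, uniformly in $m$. Non-isomorphic field factors of $Z_1$ do not interact, so for this claim we may assume that $Z_1$ is a power of a finite field $K$. Consider the $m$ complexes $(*_j)$ and the complex $U_1\to T_0$. Take one side for each term of each complex and each factor of $Z_1$, with arrows given by the maps of the complexes. Each module occurs in at most two complexes; if it occurs twice, pair its two occurrences. The modules $U_1$ and $Q_0$ occur only once, and we pair their sides according to $\sigma$. A fixed side has non-trivial twist, by the definition of $\sigma$.

This defines a diagram. It is finite, because all arrows go forward in the list $U_1,T_m,\dots,T_0,Q_0,\dots,Q_m$. The class $\mathcal K_m$ is a finitely axiomatizable definable class of its modules, so the claim follows from Proposition~\ref{prop:diagram}.

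For $\Psi\in\mathcal K_m$, let $\Psi^0$ be the reduct to the complexes $(*_j)$. Call \emph{profile} of $\Psi^0$ the list of cardinalities, in $\NN\cup\{\infty\}$, of the components of the $Z_1$-modules
\[
T_0/T_1,\ \dots,\ T_{m-1}/T_m,\ T_m,\ Q_m .
\]
A countable $\Psi^0$ is determined up to isomorphism by its profile. Indeed, split the flag $(T_j)_j$ of $T_0$ and the flag $(\ker\pi^j)_j$ of $Q_0$. By exactness, the remaining structure consists of semilinear bijections $\ker\pi^{j+1}/\ker\pi^j\to T_j/T_{j+1}$ for $j<m$, and these can be normalized by a choice of bases.

Now let $\phi$ be a sentence about gluing data. By Theorem~\ref{thm:first}, we can find $m$ and an equivalent sentence $\bigvee_l(\psi_l\wedge\chi_l)$, where $\psi_l$ speaks about $B$ and $\chi_l$ about $\Phi_m(\BB)$. We claim that $\phi$ is satisfiable if and only if, for some $l$, there are a $\Gamma$-module $B\models\psi_l$ and a structure $\Psi\models\chi_l$ in $\mathcal K_m$ such that $\Phi^0_m(B)$ and $\Psi^0$ have the same profile.

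Necessity is clear. For sufficiency, take $B$ and $\Psi$ countable and identify $\Phi^0_m(B)$ with $\Psi^0$. Put $U=\Gamma U_1$. The image of $e$ in $\Gamma/J$ is fixed by $\sigma$, so the Morita equivalence $(\Gamma/J)e\otimes_{Z_1}-$ extends the involutions of $U_1$ and $Q_0$ to $U$ and $B/JB$. This gives a gluing datum $\BB$ with $\Phi_m(\BB)\cong\Psi$, and $\BB\models\phi$.

For each $l$ and each profile, the existence of $B$ is decidable by Lemmas \ref{lem:hered} and~\ref{lem:match}. The existence of $\Psi$ is decidable by Lemma~\ref{lem:match} applied to $\mathcal K_m$. Hence the satisfiable sentences are recursively enumerable.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Abelian groups with an involution}

For $R=\ZZ C_2$, we have $\Gamma=\ZZ\times\ZZ$ and $J=2\Gamma$. A gluing datum is a pair of abelian groups $B_+,B_-$, with an isomorphism $B_+/2B_+\to B_-/2B_-$ and an isomorphism between subgroups of $(2B_+)[2]$ and $(2B_-)[2]$. For example, take $B_+=\ZZ/4$ and $B_-=\ZZ/8$, and identify the two subgroups of order two. The associated module is
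\[
\{(a,b)\mid a\equiv b\bmod2\}\,/\,\langle(2,4)\rangle ,
\]
which is $\ZZ/8$ with the involution $x\mapsto3x$.

A group with an abelian subgroup $A$ of index two is described by $A$, an involution of $A$, and an element fixed by it. So the class of all such groups is decidable as well.

\subsection{Quadratic orders}

Let $\ZZ[\omega]$ be the ring of integers of a quadratic field, and let $R=\ZZ[f\omega]$ with $f\ge1$. If $f$ is squarefree and prime to the discriminant of the field, then $R$ is nodal, with $J=f\ZZ[\omega]$. Otherwise, there is a prime $p$ such that $p^2\mid f$, or such that $p\mid f$ and $p$ ramifies. After translating $\omega$ by an integer, the minimal polynomial of $f\omega$ is congruent to $X^2$ modulo $(p,X)^3$. So $R$ maps onto a Drozd ring. Thus $\Mod R$ is decidable for $\ZZ[\sqrt5]$ and $\ZZ[3i]$, and undecidable for $\ZZ[2i]$.

\subsection{Dimensions alone are not enough}

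Consider the diagram with four sides $s,\bar s,t,\bar t$, arrows $s\to t$ and $\bar s\to\bar t$, and trivial twists. Its modules are pairs of linear maps between two spaces. For $\lambda\in K^\times$, let $M_\lambda$ be the pair $(1,\lambda)$ between one-dimensional spaces. For each $n$, the isomorphism type of $(\partial^nM_\lambda)|_\emptyset$ does not depend on $\lambda$. However, the $M_\lambda$ are finite and pairwise non-isomorphic, so sentences distinguish them. Hence for $|K|>2$, the set $C$ in Theorem~\ref{thm:second} cannot always be taken empty.

\end{document}
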